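\documentclass{amsart}
\usepackage{amssymb,amsfonts}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\ii}{\mathrm i}
\newcommand{\vt}{\vartheta}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}
\title{Nonconventional sums of non-commuting expanding maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
We study ``nonconventional'' sums $S_N=\sum_{n=1}^NF(T_1^nx,\dots,T_\ell^nx)$, where $x$ is a single uniformly distributed point of the circle and $T_1,\dots,T_\ell$ are nonlinear analytic expanding maps which need not commute. We assume a non-resonance condition, which holds whenever the degrees are pairwise multiplicatively independent. We prove that $\E e^{zS_N}=e^{N\Pi(z)}(H(z)+O(e^{-cN}))$ for all small complex $z$, where $\Pi$ is the pressure corresponding to $\ell$ independent orbits. This gives the optimal Berry--Esseen rate $N^{-1/2}$ and the large deviations near the mean. The proof rests on a decorrelation theorem for arbitrarily long products along the $\ell$ orbits. That theorem also yields exponential joint mixing of all orders, and shows that the Hausdorff codimensions of nearly typical Birkhoff level sets of different maps add up exactly under intersection.
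\end{abstract}
\maketitle

\section{Introduction}

For a sum $S_N$ of independent and identically distributed bounded random variables, the identity $\E e^{zS_N}=e^{N\Pi(z)}$ contains both the Berry--Esseen rate $N^{-1/2}$ in the central limit theorem (CLT) and Cram\'er's large deviations theorem. For Birkhoff sums of an expanding map, the spectral method (see \cite{HH}) gives the substitute
\begin{equation}\label{qp}
\E e^{zS_N}=e^{N\Pi(z)}\big(H(z)+O(e^{-cN})\big)
\end{equation}
for small complex $z$, with the same consequences. When no single operator governs the sum, one usually turns to martingales, cumulants or Stein's method, and pays with weaker estimates.

This is what happened with the nonconventional sums $\sum_{n\le N}F(\xi_n,\xi_{2n},\dots,\xi_{\ell n})$, which originate in multiple recurrence \cite{Fu2}. The CLT was proved in \cite{Ki,KV1}. Martingales gave the rate $N^{-1/10}\ln N$ in \cite{HK}, and Hafouta \cite{Ha1} reached $N^{-1/2}\ln^2N$ by Stein's method. Large deviations were obtained in \cite{KV2} for independent $\xi_n$, and moderate deviations in \cite{Ha2}. In dynamical terms these papers treat the powers $T,T^2,\dots,T^\ell$ of one map, and they rely on a mixing family of $\sigma$-algebras which serves all the coordinates at once.

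Since \cite{FK}, nonconventional ergodic theory has also dealt with several transformations, that is, with
\begin{equation}\label{SN}
S_N(x)=\sum_{n=1}^NF(T_1^nx,\dots,T_\ell^nx).
\end{equation}
Here there is in general no such family. Central limit theorems are available in algebraic settings, where Fourier analysis or a group action takes its place (see \cite{Fk,CC,BG}). For non-commuting interval maps, Bergelson and Son \cite{BS1,BS2} proved laws of large numbers and joint mixing, assuming that the entropies are distinct. Under that assumption the points $T_i^nx$ read $x$ at different scales. Finer results must face the fact that $T_i^nx$ and $T_j^mx$ read $x$ at the \emph{same} scale for suitable $m$.

The goal of this paper is to prove \eqref{qp} for the sums \eqref{SN}, for any number of nonlinear analytic expanding circle maps, and to identify $\Pi$. It is the function which appears when the $\ell$ orbits start from independent points. Thus one random point behaves like $\ell$ independent ones, up to events of exponentially small probability. We assume nothing about commutation or entropies, only that no two of the maps are resonant in the sense of Section \ref{sec2}. For instance, the results hold for $T_i(x)=p_ix+\frac1{10}\sin2\pi x$ with distinct primes $p_i$.

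The same method applies to fractal sets. Furstenberg's transversality principle \cite{Fu1} predicts that codimensions add when sets defined by unrelated expanding maps are intersected. Shmerkin \cite{Sh} and Wu \cite{Wu} proved the corresponding upper bound on the dimension for closed sets invariant under two linear maps. For level sets of Birkhoff averages near their typical values we obtain an equality, for any number of nonlinear maps.

\section{Preliminaries and main results}\label{sec2}

An \emph{expanding map} is a real analytic $T:\R\to\R$ with $T'>1$ and $T(x+1)=T(x)+d_T$ for an integer $d_T\ge2$. It acts on $\T=\R/\Z$. Functions on $\T$ are regarded as periodic functions, but images of intervals are always taken in $\R$. Let $\mu_T$ be the absolutely continuous invariant probability and $\lambda_T=\int\ln T'd\mu_T$. The limit $\pi_T=\lim d_T^{-n}T^n$ is an increasing homeomorphism with
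\[
\pi_T(x+1)=\pi_T(x)+1,\qquad \pi_T\circ T=d_T\pi_T .
\]
It is a distribution function of the measure of maximal entropy.

We call $T$ \emph{linear} if $\pi_T$ is bi-Lipschitz. In that case $T'=d_T$ at every fixed point. We call $T$ and $S$ \emph{resonant} if $\pi_S\circ G=\alpha\pi_T+\beta$ for some constants $\alpha,\beta$ and some increasing analytic diffeomorphism $G$ between two intervals.

\begin{assumption}\label{ass}
The expanding maps $T_1,\dots,T_\ell$ are nonlinear and no two of them are resonant.
\end{assumption}

\begin{proposition}\label{crit}
Two nonlinear expanding maps $T,S$ are non-resonant if $\ln d_T/\ln d_S$ is irrational, or if $\lambda_T/\ln d_T\ne\lambda_S/\ln d_S$.
\end{proposition}

Fix $\gamma\in(0,1]$, and let $\|f\|_\gamma$ be the sum of the supremum and the H\"older constant of $f$. Let $\mathcal A$ be the Banach algebra of functions on $\T^\ell$ of the form
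\[
F(y)=\sum_{p}\prod_{i=1}^\ell f_{i,p}(y_i),\qquad \sum_p\prod_{i}\|f_{i,p}\|_\gamma<\infty,
\]
normed by the infimum of the last sum. It contains all products of H\"older functions of one variable. When $\gamma<\frac12$ it contains all $C^\ell$ functions, by their Fourier series.

Let $F\in\mathcal A$ be real, with $\int Fd\mu_{T_1}\cdots d\mu_{T_\ell}=0$. We consider $S_N$ from \eqref{SN} with $x$ uniform on $[0,1]$, and compare it with
\[
S_N^\times(y)=\sum_{n=1}^NF(T_1^ny_1,\dots,T_\ell^ny_\ell),\qquad y\in\T^\ell .
\]
This is an ordinary Birkhoff sum of an expanding map of $\T^\ell$. By the spectral method \cite{Ba,HH} there are $\varrho<1$, a function $\Pi(z)$ and bounded linear functionals $m_z$, both analytic near $z=0$, such that for small $z$
\begin{equation}\label{spec}
\Big|e^{-n\Pi(z)}\int_{\T^\ell}u\,e^{zS_n^\times}dy-m_z(u)\Big|\le C\varrho^n\|u\|_\gamma .
\end{equation}
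Moreover $\Pi(0)=\Pi'(0)=0$, and $D^2=\Pi''(0)$ vanishes only when $F$ is a coboundary for $T_1\times\dots\times T_\ell$. Our main result is the following.

\begin{theorem}\label{main}
Under Assumption \ref{ass} there are $z_0,c>0$ and an analytic function $H$ with $H(0)=1$ such that \eqref{qp} holds uniformly for complex $|z|\le z_0$, with the function $\Pi$ from \eqref{spec}.
\end{theorem}

\begin{corollary}\label{BE}
Suppose also that $D^2>0$, and let $\Phi$ be the standard normal distribution function. Then
\[
\sup_{t\in\R}\big|P(S_N\le tD\sqrt N)-\Phi(t)\big|\le CN^{-1/2}.
\]
For all sufficiently small $u>0$,
\[
\lim_{N\to\infty}\frac1N\ln P(S_N\ge uN)=-\sup_{0\le t\le z_0}\big(tu-\Pi(t)\big).
\]
\end{corollary}

The rate $N^{-1/2}$ cannot be improved in general, even for $\ell=1$.

Behind Theorem \ref{main} is a decorrelation estimate. For $K\ge2$, a \emph{$K$-wave} for $T$ is a product
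\[
A=\prod_{j\ge0}\phi_j\circ T^j,\qquad \phi_j:\T\to\mathbb C,\quad|\phi_j|\le1,\quad\Lip\phi_j\le K,
\]
in which all but finitely many $\phi_j$ equal $1$. A \emph{$K$-kernel} is a real function $\psi$ supported in $[-K,K]$ with $\|\psi\|_{C^4}\le K$. It is \emph{centered} if $\int\psi=0$. Put
\[
A^{\psi,r}(x)=\int\psi(t)A(x+rt)\,dt,
\]
and write $\E_Q$ for the average over an interval $Q$.

\begin{theorem}\label{wave}
Under Assumption \ref{ass} there are $C,c>0$ with the following property. Let $A_i$ be a $K$-wave for $T_i$ and $\psi_i$ a $K$-kernel, $1\le i\le\ell$, with at least one $\psi_i$ centered. Then for every interval $Q$ and $0<r\le|Q|\le1$,
\[
\Big|\E_Q\prod_{i=1}^\ell A_i^{\psi_i,r}\Big|\le K^C\big(r/|Q|\big)^c .
\]
\end{theorem}

The number of factors in the waves does not enter this bound. Fix a smooth probability density $\rho$ supported in $[-1,1]$ with $\rho(0)>0$. Changing one factor at a time, and then summing over dyadic scales, we get
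\begin{equation}\label{tele}
\Big|\E_Q\Big[\prod_iA_i^{\rho,r/2}-\prod_iA_i^{\rho,r}\Big]\Big|+\Big|\E_Q\Big[\prod_iA_i-\prod_iA_i^{\rho,r}\Big]\Big|\le K^C\big(r/|Q|\big)^c,
\end{equation}
with a larger $C$. Waves with a single factor already give the following.

\begin{corollary}\label{mix}
Under Assumption \ref{ass}, for all H\"older $f_i$ and all $n_1,\dots,n_\ell\ge0$,
\[
\Big|\int_0^1\prod_if_i(T_i^{n_i}x)\,dx-\prod_i\int f_id\mu_{T_i}\Big|\le Ce^{-c\min_in_i}\prod_i\|f_i\|_\gamma .
\]
\end{corollary}

Let $\cL$ be the transfer operator of $T$ with respect to Lebesgue measure. For a real Lipschitz $\varphi$, let $e^{p(\varphi)}$ be the leading eigenvalue of $\cL_\varphi=\cL(e^\varphi\,\cdot)$. We call the corresponding probability eigenmeasure the Gibbs measure of $(T,\varphi)$.

\begin{theorem}\label{dim}
Suppose that Assumption \ref{ass} holds.

(i) There are $\theta,C>0$ such that, if $\|\varphi_i\|_{\Lip}\le\theta$ and $\nu_i$ is the Gibbs measure of $(T_i,\varphi_i)$, then some measure $\nu$ on $\T$ satisfies
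\[
C^{-1}\prod_i\frac{\nu_i(Q)}{|Q|}\le\frac{\nu(Q)}{|Q|}\le C\prod_i\frac{\nu_i(Q)}{|Q|}\qquad\text{for all intervals }Q\subset\T .
\]

(ii) Let $f_i$ be real, Lipschitz and not cohomologous to a constant for $T_i$. Put $X_i=\{x:\frac1n\sum_{j<n}f_i(T_i^jx)\to\alpha_i\}$. If each $\alpha_i$ is sufficiently close to $\int f_id\mu_{T_i}$, then
\[
1-\dim_H(X_1\cap\dots\cap X_\ell)=\sum_{i=1}^\ell(1-\dim_HX_i).
\]
\end{theorem}

Theorem \ref{wave} is proved by induction on $\ell$, along the following lines. On all $T_1$-cylinders of a given level, the fine part of $A_1$ is one and the same function. If the other maps see two such cylinders in almost, but not exactly, the same way, then the remaining factors are almost orthogonal on them. By Bessel's inequality, few such cylinders can carry a large correlation. Non-resonance forces nearby cylinders to drift apart polynomially on passing to their ancestors. Counting then shows that most points lie in some cylinder on which the correlation is small.

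Polynomial shearing is the idea behind Ratner's theorem on joinings of horocycle flows \cite{Ra}. Lemma \ref{inj} is a dichotomy of the kind found by Ren and Shen \cite{RS}, and the rescaling in Lemma \ref{link} is in the spirit of \cite{HS}. Lemma \ref{dolg} is a time dependent form of Dolgopyat's estimate \cite{Do}, proved with oscillatory integrals as in \cite{Ts,BE}. The measure $\nu$ is built like Mattila's intersection measures \cite{Ma}.

\section{Auxiliary results}\label{sec3}

Below, $C$ and $c$ are positive constants which may change from line to line, and $\asymp$ means equality up to such factors. The letters $T,S$ denote expanding maps. We fix $\vt<1<\Lambda$ with $\vt^{-1}<T',S'\le\Lambda$ for all the maps considered.

\subsection{Distortion}
Put $\cN g=g''/g'$. The inverse $T^{-1}$ extends to a holomorphic $\vt$-contraction of a horizontal strip, on which the functions $\cN(T^{-n})$ are uniformly bounded. Hence
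\begin{equation}\label{dist}
|\ln(T^n)'(x)-\ln(T^n)'(y)|\le C|T^nx-T^ny| .
\end{equation}
For an interval $J$ with $|J|\le1$, let $n_T(J)$ be the least $n\ge0$ with $|T^nJ|\ge1$. Then $(T^{n_T(J)})'\asymp|J|^{-1}$ on the concentric interval $3J$. For $J\subset J'$ we have
\begin{equation}\label{nT}
c\ln(|J'|/|J|)-C\le n_T(J)-n_T(J')\le C\ln(|J'|/|J|)+C .
\end{equation}

When we speak of cylinders of $T$, we place the origin at a fixed point of $T$. A \emph{cylinder of level $n$} is an interval $Z=T^{-n}[i,i+1]$, $i\in\Z$, with chart $h_Z=T^{-n}(\cdot+i)$. Its $k$-th \emph{ancestor} $Z^{(k)}$ is the cylinder of level $n-k$ containing it, and its \emph{position} in $Z^{(k)}$ is $i\bmod d_T^k$. We have
\[
h_Z'\asymp|Z|,\qquad c\Lambda^{-k}\le|Z|/|Z^{(k)}|\le C\vt^k .
\]
If $|S^mZ|\le C_0$, then $S^m\circ h_Z$ extends holomorphically, with bounded derivative, to a complex neighborhood of $[0,1]$ depending only on $C_0$.

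A $K$-wave splits as $A=A_{<n}\cdot(A_{\ge n}\circ T^n)$, where $A_{<n}=\prod_{j<n}\phi_j\circ T^j$ and $A_{\ge n}$ is a $K$-wave. Here
\begin{equation}\label{split}
|A_{<n}(x)-A_{<n}(y)|\le CK|T^nx-T^ny| .
\end{equation}

We use two classical facts. First, consider a bounded family of holomorphic functions on a connected neighborhood of $[0,1]$, with $\sup_{[0,1]}|E|\ge c$ for each member $E$. By Jensen's formula the number of zeros near $[0,1]$ is bounded. Dividing them out, we get $|E|\asymp|P|$ on $[0,1]$ for a complex polynomial $P$ of bounded degree, with uniform constants. Second, Remez's inequality states that for $\deg P\le\nu$ and a measurable subset $X$ of an interval $I$,
\begin{equation}\label{remez}
\sup_I|P|\le(C|I|/|X|)^\nu\sup_X|P| .
\end{equation}

\subsection{Rigidity}
\begin{lemma}\label{lin}
If the maps $\pi_T^{-1}(\pi_T+\beta)$ have a common Lipschitz constant for a dense set of $\beta$, then $T$ is linear.
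\end{lemma}
\begin{proof}
By continuity this holds for all $\beta$. So the increments of $\pi_T^{-1}$ over any two intervals of equal length are comparable. Since $\pi_T^{-1}(t+1)=\pi_T^{-1}(t)+1$, the map $\pi_T^{-1}$ is bi-Lipschitz.
\end{proof}

\begin{proof}[Proof of Proposition \ref{crit}]
Suppose that $\pi_S\circ G=\alpha\pi_T+\beta$ on a compact interval $I$. Since $|\pi_TJ|\asymp d_T^{-n_T(J)}$, the ratio $\ln|\pi_TJ|/\ln|J|$ tends to $\ln d_T/\lambda_T$ as $J$ shrinks to a Lebesgue typical point. The same holds for $S$, so $\ln d_T/\lambda_T=\ln d_S/\lambda_S$.

Suppose now that $\ln d_T/\ln d_S$ is irrational. Choose $n,m\to\infty$ so that $\alpha d_S^md_T^{-n}$ tends to an irrational $\alpha'>1$. On $T^nI$, the map $G_{n,m}=S^mGT^{-n}$ satisfies $|\cN G_{n,m}|\le C(1+G_{n,m}')$, and $\pi_SG_{n,m}\pi_T^{-1}$ is affine with slope $\alpha d_S^md_T^{-n}$. So $G_{n,m}$ maps unit intervals onto intervals of length $\asymp1$, and $G'_{n,m}\asymp1$.

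Composing with integer translations and passing to a limit, we find that $\pi_S^{-1}(\alpha'\pi_T+\beta')$ is bi-Lipschitz on $\R$ for some $\beta'$. The same constant works for all $\beta'$ in a coset of $\alpha'\Z+\Z$. Composing one of these maps with the inverse of another, we see from Lemma \ref{lin} that $T$ is linear, a contradiction.
\end{proof}

Put $g^*\om=(\om\circ g)g'+\cN g$, so that $(g_1\circ g_2)^*=g_2^*g_1^*$. Let $d=d_T$. In the sum
\begin{equation}\label{series}
\cN(T^{-n})=\sum_{k<n}\big(\cN(T^{-1})\circ T^{-k}\big)\,(T^{-k})'
\end{equation}
the $k$-th term is $O(\vt^k)$ on the strip and has period $d^{k+1}$. Let $\om_0$ be the limit as $n\to\infty$. The family $\om_a=\om_0(\cdot+a)$, $a\in\Z$, extends continuously to the compact group $\Z_d=\varprojlim\Z/d^k\Z$. It satisfies
\begin{equation}\label{coc}
\om_{i+d^ka}=\big(T^{-k}(\cdot+i)\big)^*\om_a,\qquad i\in\Z,\ a\in\Z_d,\ k\ge0 .
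\end{equation}
We write $\om_a^T$ when the map has to be specified.

A \emph{link} for $(a,b)$ is an increasing diffeomorphism $G$ between intervals with $G^*\om^S_b=\om^T_a$. Links are analytic, and have the following properties.

(L1) \emph{Every link extends to a link $\R\to\R$.} Let $\xi_a$ be an increasing solution of $\cN\xi_a=\om_a$. The link equation says that $\xi^S_b\circ G$ is an affine function of $\xi^T_a$, so it suffices to show that $\xi_a(\R)=\R$. By \eqref{coc}, $\xi_a$ is an affine function of some $\xi_{a'}\circ T^{-k}(\cdot+i)$. Since $\om_{a'}$ is bounded, this gives $|\xi_a(\pm d^k)-\xi_a(0)|\ge c\vt^{-k}|\xi_a(1)-\xi_a(0)|$.

(L2) \emph{$|\ln G'(x)-\ln G'(y)|\le C(|x-y|+|Gx-Gy|)$.} This follows from the link equation. Consequently, a homeomorphism which is a locally uniform limit of links is a link.

(L3) \emph{If $G$ is a link, so is $S^mG(T^{-k}(\cdot+i))-j$ for all $i,j\in\Z$ and $k,m\ge0$. If $G$ is a link for $(a,b)$, $i\equiv a\bmod d_T^k$ and $j\equiv b\bmod d_S^m$, then $S^{-m}(G(T^k(\cdot)-i)+j)$ is a link.} Both statements follow from \eqref{coc}.

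\begin{lemma}\label{inj}
If $T$ is nonlinear, then the functions $\om_a$, $a\in\Z_d$, are distinct.
\end{lemma}
\begin{proof}
Suppose that $\om_a=\om_{a+e}$ with $e\ne0$. Translating by integers and using their density, we get the same identity for all $a$. So $\om_0=\om_{je}$ for all $j\in\Z$. Write $je=i+d^ka'$ with $i\in\Z$. By \eqref{coc}, the map
\[
R=T^{-k}(T^k+i)=\pi_T^{-1}(\pi_T+id^{-k})
\]
satisfies $R^*\om_{a'}=\om_0$. As $R(x+1)=R(x)+1$, (L2) gives $R'\le C$. The group $\Z_d$ is torsion free, so the order of $e$ modulo $d^k$ tends to infinity. Thus the numbers $id^{-k}$ which occur are dense, and $T$ is linear by Lemma \ref{lin}.
\end{proof}

\begin{lemma}\label{link}
If $T,S$ are nonlinear and non-resonant, then no map is a link for two different pairs $(a,b)$ and $(a',b')$.
\end{lemma}
\begin{proof}
Let $G$ be such a map, extended to $\R$. Put $W_T=\om^T_a-\om^T_{a'}$ and $W_S=\om^S_b-\om^S_{b'}$. By analyticity $W_T=(W_S\circ G)G'$ on $\R$, and so, by Lemma \ref{inj}, both $a\ne a'$ and $b\ne b'$.

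The integer translates of $W_T$ lie in the compact family $\{\om_{a+e}^T-\om^T_{a'+e}\}$ of nonzero analytic functions. Hence $\int_J|W_T|\asymp|J|$ whenever $|J|\ge1$, and likewise for $W_S$. It follows that $c|J|-C\le|GJ|\le C|J|+C$ for all intervals $J$. The map $B=\pi_SG\pi_T^{-1}$ satisfies the same inequalities.

Apply the second operation in (L3) with $k,m\to\infty$ and $d_S^m\asymp d_T^k$. It replaces $B$ by $d_S^{-m}(B(d_T^kt-i)+j)$. After subtracting integers, a subsequence converges to a bi-Lipschitz map $B_1$. By (L2), $\pi_S^{-1}B_1\pi_T$ is a link.

Now choose a point $t_0$ where $B_1$ is differentiable. Apply the first operation in (L3), again with $d_S^m\asymp d_T^k$, and with $i=[d_T^kt_0]$. It replaces $B_1$ by $d_S^mB_1(d_T^{-k}(t+i))-j$. For suitable $j$, a subsequence converges to an increasing affine map $B_2$. Then $\pi_S^{-1}B_2\pi_T$ is a link, hence analytic, and so $T$ and $S$ are resonant.
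\end{proof}

\subsection{Polynomial divergence}
Let $Z,Z'$ be $T$-cylinders of the same level, and put $m=n_S(Z)$. Consider the function
\[
E=S^m\circ h_{Z'}-S^m\circ h_Z-q\quad\text{on }[0,1],
\]
where $q\in\Z$ is chosen to minimize the supremum norm $\|E\|$. Put $\Delta_S(Z,Z')=\|E\|$.

\begin{lemma}\label{div}
Let $T,S$ be nonlinear and non-resonant. There are $\eta>0$ and $n_*,\nu,C_1\ge1$ such that the following holds whenever the level is at least $n_*$ and $\|E\|\le\eta$.

(a) $\|E\|_{C^1}\le C\|E\|^{9/10}$, and $|\{|E|<\epsilon\|E\|\}|\le C\epsilon^{1/\nu}$ for all $\epsilon>0$.

(b) $Z$ and $Z'$ have the same position in their first ancestors, and
\[
\Delta_S(Z^{(1)},Z'^{(1)})\le C_1\Delta_S(Z,Z').
\]
\end{lemma}
\begin{proof}
Let $Z,Z'$ have level $n$ and indices $i,i'$. By \eqref{nT}, we always have $0\le n_S(Z)-n_S(Z^{(1)})\le l_*$ for a constant $l_*$. We claim that, if $\eta$ is small and $n_*$ is large,
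\begin{equation}\label{divis}
d_T\mid i'-i\quad\text{and}\quad d_S^{l_*}\mid q .
\end{equation}
Otherwise there are counterexamples with $n\to\infty$, hence $m\to\infty$, and $\|E\|\to0$. Put $j=[S^mh_Z(0)]$ and $G=S^m\circ h_Z-j$. Then $G'\asymp1$ and
\begin{equation}\label{ode}
G^*\big(\cN(S^{-m})(\cdot+j)\big)=\cN(T^{-n})(\cdot+i).
\end{equation}
The map $G+E$ satisfies the same equation with $(i',j+q)$ in place of $(i,j)$. Along a subsequence, $G$ and $G+E$ converge in $C^2$ to the same diffeomorphism, and both pairs of indices converge in $\Z_{d_T}\times\Z_{d_S}$. The two limiting pairs are different, which contradicts Lemma \ref{link}. This proves \eqref{divis}, and with it the first part of (b).

Put $m_k=n_S(Z^{(k)})$, $G_k=S^{m_k}\circ h_{Z^{(k)}}$ and $E_0=E$. As long as $\|E_{k-1}\|\le\eta$ and $n-k+1\ge n_*$, \eqref{divis} shows that
\[
E_k=S^{m_k}\circ h_{Z'^{(k)}}-G_k-qd_S^{m_k-m}
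\]
involves an integer constant. Let $k^*\ge1$ be the first $k$ such that $\|E_k\|>\eta$ or $n-k<n_*$. For $k\le k^*$, let $g_k=h_{Z^{(k^*)}}^{-1}\circ h_{Z^{(k)}}$ and $I_k=g_k[0,1]$. The positions of the two chains of ancestors agree, so
\begin{equation}\label{transfer}
E_k=S^{m_k-m_{k^*}}\circ(G_{k^*}+E_{k^*})\circ g_k-S^{m_k-m_{k^*}}\circ G_{k^*}\circ g_k .
\end{equation}
In particular $|E_{k^*}|\le\eta$ on $I_{k^*-1}$.

The interval $S^{m_{k^*}}Z'^{(k^*)}$ has bounded length, because the image of the subcylinder $Z'^{(k^*-1)}$ does. So $E_{k^*}$ is holomorphic and bounded on a fixed neighborhood of $[0,1]$. Either $\|E_{k^*}\|>\eta$, or the level is $n_*-1$, and then $E_{k^*}$ belongs to a fixed finite set of functions. In both cases $|E_{k^*}|\asymp|P|$ for a polynomial $P$, possibly zero, of degree at most a constant $\nu$.

We have $G_k'\asymp1$, $g_k'\asymp|I_k|$, and $|E_k|\le\eta$ for $k<k^*$. Therefore \eqref{dist} and \eqref{transfer} give
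\[
|E_k|\asymp|I_k|^{-1}|P\circ g_k|,\qquad 0\le k\le k^* .
\]
Since $|I_1|\asymp|I_0|$, inequality \eqref{remez} yields the rest of (b) and the second part of (a). The first part of (a) follows by interpolation, as $E$ is bounded in $C^{10}$.
\end{proof}

\subsection{An oscillatory estimate}
\begin{lemma}\label{dolg}
Let $S$ be nonlinear. There is $b_0$ such that the following holds for every $K$-wave $A$ for $S$ and every real $b$ with $|b|\ge\max(b_0,K^2)$. Let $|J|\le1$, let $w$ be supported in $J$ with $\Lip w\le|J|^{-1}$, and let $u$ be a function on $\T$ with $|u|\le1$. Then for $s\ge n_S(J)$,
\[
\Big|\E_J\Big[w\,A_{<s}\,((S^s)')^{\ii b}\,u\circ S^s\Big]\Big|\le C|b|e^{-c(s-n_S(J))}.
\]
\end{lemma}
\begin{proof}
Let $d=d_S$, and consider the operators $v\mapsto\cL(\phi_j(S')^{\ii b}v)$. Write $\cM^n$ for any composition of $n$ consecutive ones. Then
\[
\cM^nv=\sum_{0\le p<d^n}(h_p')^{1-\ii b}\,(vB)\circ h_p,\qquad h_p=S^{-n}(\cdot+p),
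\]
where $B$ is the corresponding part of the wave. Put $\|v\|_b=\|v\|_\infty+|b|^{-1}\Lip v$. Differentiating and using \eqref{dist} and \eqref{split}, we get
\begin{equation}\label{LY}
\|\cM^nv\|_b\le C\|v\|_b,\qquad\|\cM^nv\|_b\le C\|v\|_{L^1}+C\vt^n|b|\,\|v\|_b .
\end{equation}

Let $n$ be the least integer with $\vt^n\le b^{-2}$, and let $\|v\|_b\le1$. Expand $\int_0^1|\cM^nv|^2$ as a sum over pairs $p,p'$. Let $\ell_p=|h_p[0,1]|$, so that $\sum_p\ell_p=1$. The term of a pair is $\ell_p\ell_{p'}$ times an oscillatory integral. Its amplitude is bounded and $CK$-Lipschitz. Its phase is $b\Psi$, where $\Psi'=\om_{p'}-\om_p+O(\vt^n)$ and $|\Psi''|\le C$.

Put $k=[c_0\ln|b|]$ with a small $c_0$. The pairs with $p\equiv p'\bmod d^k$ contribute at most $C\vt^k$. For any other pair, \eqref{coc} gives $\om_{p'}-\om_p=(W\circ g)g'$. Here $g$ is the chart of a cylinder in $[0,1]$ of level less than $k$, and $W=\om_{a'}-\om_a$ with $a\not\equiv a'\bmod d$. By Lemma \ref{inj}, these $W$ form a compact family of nonzero analytic functions. So, by \eqref{remez}, the set $\{|\Psi'|\le|b|^{-1/8}\}$ has measure at most
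\[
C\Lambda^k(\Lambda^k|b|^{-1/8})^{c}\le C|b|^{-c}
\]
if $c_0$ is small.

Cut $[0,1]$ into intervals of length about $|b|^{-3/4}$. On each of them, up to an error $C|b|^{-1/4}$, the amplitude is constant and the phase is affine. So the average over any interval not contained in the above set is $O(|b|^{-1/8})$. Thus $\|\cM^nv\|_{L^1}\le C|b|^{-c}$.

By \eqref{LY}, $\|\cM^{2n}\|_b\le C|b|^{-c}\le|b|^{-c/2}$ for large $b_0$. Iterating, we get $\|\cM^t\|_b\le C|b|e^{-ct}$ for all $t\geq0$. Finally, the first $n_S(J)$ operators take the periodization of $w/|J|$ to a function of bounded norm $\|\cdot\|_b$. The lemma follows by duality.
\end{proof}

\section{Decorrelation of all orders via shearing}\label{sec4}

In this section we prove Theorem \ref{wave}. Put $L_*=|Q|/r$. Each factor $A^{\psi,r}$ is bounded by $2K^2$ and has Lipschitz constant at most $2K^2/r$. So we may always assume that $K\le L_*^\epsilon$ for a fixed $\epsilon>0$ as small as we wish, and hence that $L_*$ is large.

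For $\ell=1$, the factor $A^{\psi,r}$ is $r$ times the derivative of a function bounded by $K^C$, which proves the theorem. Let $\ell\ge2$, and assume the theorem for any $\ell-1$ of the maps.

\subsection{Two reductions}
It suffices to treat the case when all the kernels are centered. Indeed, let $\psi_1$ be centered and choose $0<\eta_1\ll\eta_2\ll\dots\ll\eta_\ell\ll1$, with $K\le L_*^{\eta_1}$. For $j=2,\dots,\ell$ in turn, write $\psi_j$ as a centered kernel plus a multiple of $\rho$ dilated by $L_*^{\eta_j}$. The factor coming from the dilated $\rho$ varies by $K^CL_*^{-\eta_j/2}$ on intervals of length $rL_*^{\eta_j/2}$. On these intervals we apply the induction hypothesis to the other factors. This bounds the corresponding term by $L_*^{C\eta_{j-1}-c\eta_j}$. In the term that remains at the end, all the kernels are centered $L_*^{C\eta_\ell}$-kernels.

Next we move the first convolution onto the other factors. This only translates $Q$ and their kernels by at most $Kr$ and $K$, respectively. So it remains to prove
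\begin{equation}\label{goal}
|\E_Q(AV)|\le K^CL_*^{-c},\qquad A=A_1,\quad V=\prod_{j=2}^\ell A_j^{\psi_j,r},
\end{equation}
where all the $\psi_j$ are centered.

\subsection{Sheared waves are almost orthogonal}
\begin{lemma}\label{shear}
There is $\ka\in(0,\frac1{50})$ with the following property. Let $L\ge1$ and let $I$ be an interval of length $rL^{1/2}\le1$. For $2\le j\le\ell$, let $A_j$ be a $K$-wave for $T_j$ and let $\psi_j,\tilde\psi_j$ be centered $K$-kernels. Let $e_j$ be real numbers with $rL^{\ka/2}\le\max_j|e_j|\le rL^{3\ka}$. Then
\[
\Big|\E_I\prod_{j=2}^\ell A_j^{\psi_j,r}(x)\,\overline{A_j^{\tilde\psi_j,r}(x+e_j)}\Big|\le K^CL^{-c}.
\]
\end{lemma}
\begin{proof}
We may assume that $K\le L^{\ka/20}$ and that $L$ is large. Exponents written as $C\ka$, and the constants $c_1,c_2,c_3$, do not depend on the choice of $\ka$ otherwise than displayed. We first write each factor as a superposition of waves. Fix $j$, drop it from the notation, put $S=T_j$, and call the factor $U(x)$.

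Let $\Theta$ be a fixed smooth step, translated so that it passes from $0$ to $1$ on $[-10\ka\ln L,\,1-10\ka\ln L]$. Put
\[
\chi(y,v)=\Theta(v+\ln S'(y))-\Theta(v),\qquad \sigma_s(x)=r(S^s)'(x).
\]
The sum $\sum_{s\ge0}\chi(S^sx,\ln\sigma_s(x))$ telescopes to $1$. In its nonzero terms $\sigma_s\asymp L^{-10\ka}$. So for $x\in I$ only those $s$ occur for which
\begin{equation}\label{srange}
c_1\ln L\le s-n_S(I)\le C\ln L .
\end{equation}

Consider a nonzero term, and put $y=S^sx$, $\sigma=\sigma_s(x)$ and $G=A_{\ge s}$. For $|t|\le2L^{3\ka}$, define $t'$ by $S^s(x+rt)=y+\sigma t'$. By \eqref{dist}, both $t'-t$ and $dt'/dt-1$ are $O(L^{-4\ka})$. By \eqref{split}, $A_{<s}(x+rt)=A_{<s}(x)+O(KL^{-7\ka})$. Changing the variable $t$ to $t'$ in both convolutions, we obtain
\[
U(x)=\sum_s|A_{<s}(x)|^2\,\Psi_s\big(S^sx,\ln\sigma_s(x)\big)+O(K^CL^{-4\ka}),
\]
where $s$ ranges over \eqref{srange} and
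\[
\Psi_s(y,v)=\chi(y,v)\,G^{\psi,\sigma}(y)\,\overline{G^{\tilde\psi,\sigma}(y+\sigma e/r)},\qquad\sigma=\exp v .
\]

The function $\Psi_s$ is supported in a $v$-interval of bounded length, and its derivatives of order at most four are $O(L^{C\ka})$. Hence
\[
\Psi_s(y,v)=\int u_{s,b}(y)\exp(\ii bv)\,db,\qquad\|u_{s,b}\|_{C^1}\le L^{C\ka}(1+|b|)^{-3}.
\]
Discarding $|b|>L^{C\ka}$, with a suitable $C$, changes $U$ by at most $L^{-\ka}$.

Now let $j=j_0$ be an index with $|e_{j_0}|\ge rL^{\ka/2}$. Let $\zeta$ be the compactly supported primitive of $\tilde\psi$. Then
\[
\frac{\partial}{\partial v}\Big[G^{\zeta,\sigma}(y+\sigma e/r)\Big]=-\frac er\,G^{\tilde\psi,\sigma}(y+\sigma e/r)+O(K^C),
\]
while the $v$-derivative of $\chi\,G^{\psi,\sigma}(y)$ is $O(K^C)$. Integration by parts gives $|u_{s,b}|\le K^C(1+|b|)L^{-\ka/2}$. So for this index we may also discard $|b|<L^{\ka/8}$, at the cost $K^CL^{-\ka/5}$.

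Thus, up to a uniform error $K^CL^{-\ka/5}$, the product in the lemma is a superposition, of total weight at most $L^{C\ka}$, of products $\prod_jB_j$. Here each $B_j$ has the form
\[
|A_{<s}|^2\,((S^s)')^{\ii b}\,u\circ S^s,\qquad\|u\|_{C^1}\le1,\quad|b|\le L^{C\ka},
\]
with $s$ as in \eqref{srange}, and $|b|\ge L^{\ka/8}$ for $j=j_0$.

Each $B_j$ is an $L^{C\ka}$-wave for $T_j$. Let $\delta=|I|L^{-c_2}$. By the induction hypothesis in the form \eqref{tele},
\[
\Big|\E_I\prod_jB_j-\E_I\prod_jB_j^{\rho,\delta}\Big|\le L^{C\ka-cc_2}.
\]
If $c_2$ is small, \eqref{nT} and \eqref{srange} show that $s-n_S(J)\ge\frac12c_1\ln L$ for all intervals $J\subset3I$ of length $2\delta$. So Lemma \ref{dolg}, applied to the $2K$-wave $|A|^2$, gives $|B_{j_0}^{\rho,\delta}|\le L^{C\ka-cc_1}$ on $I$. Altogether the superposition has average at most $L^{C\ka-c_3}$. It remains to take $\ka$ small.
\end{proof}

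From now on, cylinders are those of $T=T_1$. The \emph{type} of a cylinder $Z$ consists of its level $n$, the integer $[\ln|Z|]$, and the numbers $n_{T_j}(Z)$, $2\le j\le\ell$. On each type,
\[
\Delta=\max_{j\ge2}\Delta_{T_j}
\]
is a pseudometric, and $L=r^{-1}\exp[\ln|Z|]\asymp|Z|/r$ is constant. We have
\begin{equation}\label{inner}
\E_Z(AV)=\int_0^1A_{\ge n}\,v_Z,\qquad v_Z=\frac{h_Z'}{|Z|}\,(A_{<n}V)\circ h_Z .
\end{equation}
Observe that $A_{\ge n}$ is the same for all cylinders of level $n$.

\begin{lemma}\label{orth}
Let $Z,Z'$ have the same type, with level at least $n_*$ and $L$ large. If $L^{-1+\ka}\le\Delta(Z,Z')\le L^{-1+2\ka}$, then $|\int_0^1v_Z\overline{v_{Z'}}|\le K^CL^{-c}$.
\end{lemma}
\begin{proof}
Put $R=h_{Z'}\circ h_Z^{-1}$. The integral equals $\E_Z[w\,V\,\overline{V\circ R}]$, where $w$ is bounded and $CK/|Z|$-Lipschitz.

Fix $j$, and put $S=T_j$ and $m=n_S(Z)$. Let $E$ and $q$ be as in Lemma \ref{div}. Define $\tilde R=S^{-m}(S^m+q)$, and define $e(x)$ by $Rx=\tilde R(x+e(x))$. Then
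\[
S^m(x+e(x))-S^mx=E(h_Z^{-1}x).
\]
So, by \eqref{dist} and Lemma \ref{div}(a),
\begin{equation}\label{e}
|e|\asymp|Z|\,|E\circ h_Z^{-1}|,\qquad|e'|\le C\|E\|_{C^1}\le L^{-3/4}.
\end{equation}
Since $|Z'|\asymp|Z|$, we have $\tilde R'\asymp1$ and $|\tilde R''|\le C/|Z|$ on $3Z$.

Write $A_j=aB$, where $a=(A_j)_{<m}$ and $B=(A_j)_{\ge m}\circ S^m$. The $K$-wave $B$ satisfies $B\circ\tilde R=B$, and $a$ is $CK/|Z|$-Lipschitz near $Z$ and near $Z'$. Changing variables by $\tilde R$ in the second convolution, we get for $x\in Z$
\begin{align*}
A_j^{\psi_j,r}(x)&=a(x)\,B^{\psi_j,r}(x)+O(K^CL^{-1/2}),\\
A_j^{\psi_j,r}(Rx)&=a(Rx)\,B^{\tilde\psi,r}(x+e(x))+O(K^CL^{-1/2}).
\end{align*}
Here $\tilde\psi(t)=\tilde R'(x)\psi_j(\tilde R'(x)t)$ is a centered $CK$-kernel.

Cut $Z$ into intervals $I$ of length $rL^{1/2}$ and a negligible remainder. On each $I$, the function $e$ varies by at most $rL^{-1/4}$. So we may replace $w$, and $a$, $a\circ R$, $\tilde\psi$, $e$ for every $j$, by their values at any one point of $I$, with an error $K^CL^{-1/4}$.

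By \eqref{e}, all the shifts are at most $rL^{3\ka}$. For some $j$ we have $\|E\|\ge L^{-1+\ka}$. For this $j$, Lemma \ref{div}(a) gives $|e|\ge rL^{\ka/2}$ outside a subset of $Z$ of relative measure $CL^{-\ka/(2\nu)}$. Lemma \ref{shear} applies on every $I$ not contained in that subset.
\end{proof}

\subsection{Proof of \eqref{goal}}
We choose constants $\ka',\tau,J,\gamma_0,\epsilon$ in this order, $J$ a large integer and the others small. Put
\[
L_0=L_*^{\gamma_0},\qquad k=[\ka'\ln L_0].
\]
Let $\mathcal P$ consist of the maximal cylinders of length at most $rL_0$. Their lengths are $\asymp rL_0$. For $Z\in\mathcal P$, consider the chain
\[
Z\subset Z^{(k)}\subset\dots\subset Z^{(Jk)} .
\]
If $\gamma_0$ is small in terms of $J$, then $|Z^{(Jk)}|\le|Q|L_*^{-1/2}$. So all the levels exceed $n_*$, and, apart from a part of $Q$ of relative measure $2L_*^{-1/2}$, the chains lie in $Q$. We consider only such chains and their members. By \eqref{nT}, these have at most $(C\ln L_*)^{\ell+1}$ types.

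Call a cylinder \emph{bad} if $|\E_Z(AV)|>L_0^{-\tau}$. A \emph{bunch} is a set of bad cylinders of one type, whose $\Delta$-diameter is at most $L^{-1+2\ka}$.

\emph{Step 1. The bad cylinders in $\mathcal P$ split into at most $L_0^{C_2}$ bunches, where $C_2$ does not depend on $J$.}

Fix a type and $S=T_j$. The map $G=S^m\circ h_Z-[S^mh_Z(0)]$ solves the second order equation \eqref{ode}, and has bounded derivative. By \eqref{series}, the two coefficients of this equation are determined up to $C\vt^u$ by the residues of its two indices modulo $d_T^u$ and $d_S^u$. By Gronwall's inequality, $G$ is determined up to $C\vt^u$ by these residues together with $G(0)$ and $G'(0)$, given to precision $\vt^u$. This makes at most $e^{Cu}$ classes. Take $u=[C\ln L_0]$, and do this for every $j$ and every type.

\emph{Step 2. Every bunch splits into at most $L_0^{3\tau}$ parts with the following property. The cylinders in one part have the same position in their $k$-th ancestors, and the bad ones among these ancestors form a bunch.}

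Let $Z_1,\dots,Z_M$ be a maximal $L^{-1+\ka}$-separated subset of the bunch. By \eqref{inner} and Lemma \ref{orth}, for suitable unimodular $c_p$,
\[
M^2L_0^{-2\tau}\le\Big\|\sum_pc_pv_{Z_p}\Big\|_{L^2}^2\le MK^C+M^2K^CL_0^{-c}.
\]
For small $\tau$ and $\epsilon$ it follows that $M\le K^CL_0^{2\tau}$. So the bunch splits into $M$ sets of diameter at most $2L^{-1+\ka}$. Split these further according to the type of the $k$-th ancestor. This gives at most $L_0^{3\tau}$ parts.

The ancestors have a parameter $L^+$ with $L\le L^+\le C\Lambda^kL$. If $\ka'$ is small, then
\[
2C_1^kL^{-1+\ka}\le(L^+)^{-1+2\ka}\le\eta .
\]
So we can apply Lemma \ref{div}(b) $k$ times, for each $T_j$, to any two cylinders of one part. This proves the assertion.

\emph{Step 3. Counting.}

Take $\tau$ so small that $L_0^{3\tau}\le\vt^{-k/2}$. Consider a chain all of whose members are bad. Record the bunch of $Z$ from Step 1, and then the part to which $Z^{(jk)}$ belongs in Step 2, for $j=0,\dots,J-1$ in turn. There are at most $L_0^{C_2}\vt^{-Jk/2}$ possible records.

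A record determines the level of $Z$ and its position in $Z^{(Jk)}$. The cylinders with a given level and position fill at most a fraction $C\vt^{Jk}$ of their ancestors, and these ancestors have disjoint interiors and lie in $Q$. Hence the cylinders $Z\in\mathcal P$ with entirely bad chains have total length at most
\[
CL_0^{C_2}\vt^{Jk/2}|Q|\le L_0^{-1}|Q|,
\]
if $J$ is large.

Consequently, the cylinders in $Q$ which are not bad cover all but a fraction $2L_*^{-1/2}+L_0^{-1}$ of $Q$. The maximal ones among them have disjoint interiors. Therefore
\[
|\E_Q(AV)|\le L_0^{-\tau}+K^C(2L_*^{-1/2}+L_0^{-1}).
\]
This proves \eqref{goal}, and Theorem \ref{wave} follows. \qed

\section{Nonconventional limit theorems with optimal convergence rate}\label{sec5}

Suppose that each $A_i$ is a product of at most $n$ functions $\phi\circ T_i^j$, with distinct $j$ and $\|\phi\|_\gamma\le1$. Mollifying every $\phi$ at scale $\delta$ changes $A_i$ by at most $n\delta^\gamma$, and produces a $C\delta^{-1}$-wave. Taking $\delta$ to be a small power of $r$, we see that for $Q=[0,1]$
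\begin{equation}\label{hol}
\text{the left side of \eqref{tele} is at most }Cnr^c .
\end{equation}

\begin{proof}[Proof of Corollary \ref{mix}]
Let $\|f_i\|_\gamma\le1$ and $A_i=f_i\circ T_i^{n_i}$. Exponential mixing of $T_i$ gives $A_i^{\rho,r}=\int f_id\mu_{T_i}+O(r^{-2}e^{-cn_i})$. Apply \eqref{hol} with $r=\exp(-c'\min_in_i)$ and a small $c'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\rho_r$ be the periodization of $r^{-1}\rho(\cdot/r)$, and put
\[
\cD_r(y)=\int_0^1\prod_{i=1}^\ell\rho_r(y_i-x)\,dx,\qquad y\in\T^\ell .
\]
As $r\to0$, these probability densities converge weakly to the law of $(x,\dots,x)$. Put $u_0=\cD_1$, and $u_k=\cD_{2^{-k}}-\cD_{2^{1-k}}$ for $k\ge1$. Then
\begin{equation}\label{sumk}
e^{-N\Pi(z)}\E e^{zS_N}=\sum_{k\ge0}a_{k,N}(z),\qquad a_{k,n}(z)=e^{-n\Pi(z)}\int u_k\,e^{zS_n^\times}dy .
\end{equation}

We estimate $a_{k,n}$ in two ways. First, $\|u_k\|_\gamma\le C2^{(\ell+1)k}$, so \eqref{spec} gives
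\begin{equation}\label{est1}
|a_{k,n}(z)-m_z(u_k)|\le C\varrho^n2^{(\ell+1)k}.
\end{equation}
Second, $e^{zF}$ has norm at most $e^{C|z|}$ in $\mathcal A$. So $e^{zS_n^\times}$ is a series, with total weight at most $e^{C|z|n}$, of products $\prod_iA_i(y_i)$ of the kind considered in \eqref{hol}. For such a product,
\[
\int\cD_r(y)\prod_iA_i(y_i)\,dy=\int_0^1\prod_iA_i^{\rho,r}(x)\,dx .
\]
Since $|\Pi(z)|\le C|z|$, we obtain from \eqref{hol}
\begin{equation}\label{est2}
|a_{k,n}(z)|\le Cn\,e^{C|z|n}2^{-ck},\qquad n\ge1 .
\end{equation}

Fix an integer $C_3$ with $\varrho^{C_3/2}2^{\ell+1}<1$. Then choose $z_0$ so small that $e^{CC_3z_0}\le2^{c/2}$, with the constants of \eqref{est2}. Taking $n=C_3k$ in both estimates, we see that $m_z(u_k)$ decays exponentially in $k$, uniformly for $|z|\le z_0$. So $H(z)=\sum_km_z(u_k)$ is analytic.

In \eqref{sumk}, use \eqref{est1} for $k\le N/C_3$ and \eqref{est2} for $k>N/C_3$. This shows that the sum equals $H(z)+O(e^{-cN})$. Setting $z=0$ gives $H(0)=1$.
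\end{proof}

\begin{proof}[Proof of Corollary \ref{BE}]
We have $\E e^{zS_N}=e^{N\Pi(z)}H_N(z)$, where the $H_N$ are analytic and uniformly bounded, and $H_N(0)=1$. So for real $t$ in a fixed small interval $[-t_0,t_0]$,
\[
\big|\E e^{\ii tS_N}-e^{-ND^2t^2/2}\big|\le C(N|t|^3+|t|)\,e^{-ND^2t^2/4}.
\]
By Esseen's inequality, the distance between the distribution functions is at most
\[
C\int_{-t_0}^{t_0}(Nt^2+1)e^{-ND^2t^2/4}dt+CN^{-1/2}\le CN^{-1/2}.
\]
Next, $N^{-1}\ln\E e^{tS_N}\to\Pi(t)$ for small real $t$, and $\Pi$ is smooth and strictly convex there. The second assertion is therefore the local form of the G\"artner--Ellis theorem (see \cite{HH}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{dim}]
We use two standard facts \cite{Ba}, which hold uniformly for small Lipschitz $\varphi$. If $\nu_\varphi$ is the Gibbs measure, then for every interval $J$ and $x\in3J$,
\begin{equation}\label{gibbs}
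\frac{\nu_\varphi(J)}{|J|}\asymp\exp\sum_{j<n_T(J)}\big(\varphi(T^jx)-p(\varphi)\big).
\end{equation}
If $p(\varphi)=0$, then $\cL_\varphi^nu=h\,\nu_\varphi(u)+O(e^{-cn}\|u\|_{\Lip})$ for a function $h\asymp1$.

(i) Subtracting constants, which at most doubles $\theta$, assume that $p(\varphi_i)=0$. Fix $Q$ and $r\le|Q|$, and put
\[
L=|Q|/r,\qquad w_i=\frac{\nu_i(Q)}{|Q|},\qquad\nu_i^r(x)=\int\rho_r(y-x)\,d\nu_i(y),\qquad M_r=\E_Q\prod_i\nu_i^r .
\]
Let $n_i=n_{T_i}(Q)$. For $x\in Q$, the function $\cL_{\varphi_i}^{n_i}\rho_r(\cdot-x)$ has Lipschitz norm at most $Cw_iL^2$. Apply $n'=[C\ln L]$ more iterates and integrate. For a large $C$ this gives, on $Q$,
\[
\nu_i^r=\kappa_iA_i^{\rho,r}+O(w_i/L),\qquad A_i=\exp\sum_{j<n_i+n'}\varphi_i\circ T_i^j,
\]
with a constant $\kappa_i\asymp1$. The same holds with $r/2$ in place of $r$ and the same $A_i$.

The factors of $A_i$ with $j<n_i$ form a function which is $\asymp w_i$ and $Cw_i/|Q|$-Lipschitz on $3Q$. The other factors form a $2$-wave multiplied by a constant at most $CL^{C\theta}$. Freeze the first function on subintervals of length about $\sqrt{r|Q|}$, and apply \eqref{tele} on each of them. For small $\theta$ we get
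\[
|M_{r/2}-M_r|\le CL^{C\theta-c}\prod_iw_i\le CL^{-c/2}\prod_iw_i .
\]
On the other hand, by \eqref{gibbs} and \eqref{nT}, the ratio $M_r/\prod_iw_i$ lies between $c'L^{-C\theta}$ and $CL^{C\theta}$, where $c'>0$ does not depend on $\theta$.

Fix a large $L'$, and then take $\theta$ so small that $(2L')^{C\theta}\le2$. Start from the dyadic $r$ with $L'\le|Q|/r<2L'$ and sum the increments. It follows that $M_r\asymp\prod_iw_i$ for all smaller dyadic $r$, uniformly in $Q$. Let $\nu$ be a weak limit point of the measures $\prod_i\nu_i^r\,dx$ along dyadic $r$. It has no atoms, since $|Q|\prod_iw_i\le C|Q|^{1-C\theta}$. So it satisfies (i).

(ii) Put $t_i=\dim_HX_i$. By the multifractal formalism for a single map \cite{BSa}, there are $q_i$ such that the potentials
\[
\varphi_i=(1-t_i)\ln T_i'+q_i(f_i-\alpha_i)
\]
satisfy $p(\varphi_i)=0$ and $\frac d{ds}p(\varphi_i+sf_i)|_{s=0}=\alpha_i$. Moreover $t_i\to1$ and $q_i\to0$ as $\alpha_i\to\int f_id\mu_{T_i}$. So we may assume that $\|\varphi_i\|_{\Lip}\le\theta/2$. Let $\nu$ be the measure given by (i).

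By \eqref{gibbs}, $\nu_i$ has local dimension $t_i$ at every point of $X_i$. Hence $\nu$ has local dimension $1-\sum_i(1-t_i)$ at every point of $\bigcap_iX_i$. By Billingsley's lemma, it remains to show that $\nu$ is carried by this intersection.

Fix $i$, replace $\varphi_i$ by $\varphi_i+sf_i$ with a small real $s$, and let $\nu^{(s)}$ be the measure given by (i). For every $T_i$-cylinder $Z$ of level $n$ and every $x\in Z$,
\[
\nu^{(s)}(Z)\asymp\nu(Z)\exp\Big(s\sum_{j<n}f_i(T_i^jx)-np(\varphi_i+sf_i)\Big).
\]
Summing over $Z$ gives
\[
\int\exp\Big(s\sum_{j<n}f_i\circ T_i^j\Big)d\nu\le Ce^{np(\varphi_i+sf_i)} .
\]
Markov's inequality and the Borel--Cantelli lemma now show that $\nu$-almost every point lies in $X_i$.
\end{proof}

\subsection{Extensions and limitations}
\subsubsection*{Resonant and linear maps}
Non-resonance cannot simply be dropped. For $T_2=T_1^2$, Corollary \ref{mix} fails with $n_1=2n_2$. Thus our results complement those on the powers of one map, and do not contain them. Linear maps and maps of finite smoothness are not covered either: nonlinearity and analyticity are used in Lemmas \ref{div} and \ref{dolg}.

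\subsubsection*{Large values of $z$}
The restriction to small $z$ in Theorem \ref{main} is necessary. Let $\ell=2$ and $T_1(0)=T_2(0)=0$, and let $F$ attain its maximum only at $(0,0)$. The points close to $0$ give
\[
\liminf_{N\to\infty}N^{-1}\ln\E e^{zS_N}\ge zF(0,0)-\max_i\ln T_i'(0)\qquad\text{for }z>0.
\]
For independent orbits, the variational principle shows that $\Pi(z)-zF(0,0)$ tends to $-\ln T_1'(0)-\ln T_2'(0)$ as $z\to\infty$, which is strictly smaller than $-\max_i\ln T_i'(0)$.

\end{document}
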